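\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\def\eps{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\pagestyle{plain}

\title{Evaluation of one-loop QCD amplitudes in nearly quartic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an algorithm that reduces any one-loop primitive amplitude of massless QCD, with $n$ partons and any number of quark pairs, to scalar integrals and a rational term in $O(n^4\log^2 n)$ arithmetic operations. Existing unitarity algorithms need of order $n^8$ operations, or $n^7$ for a closed quark loop. The trees on each quadruple cut are obtained recursively from those on other quadruple cuts, and no pentagon cut is evaluated. Up to the logarithms, no algorithm that lists the non-zero box coefficients can be faster. The same recursion evaluates colour-dressed one-loop amplitudes in $4^n\,{\rm poly}(n)$ operations. The results are analytic operation counts; no implementation is reported.
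\end{abstract}

\section{Introduction}

Virtual corrections to multi-jet production are among the most expensive ingredients of next-to-leading order predictions for the LHC. Generalised unitarity and integrand reduction \cite{BDDK,BCF,OPP,EGK,GKM} turned their computation into an algorithm whose cost, for a colour-ordered amplitude, is polynomial in the number $n$ of partons. The first implementations scale as $n^9$ \cite{GZ,EKMZ}. The {\tt NGluon} library \cite{NGluon}, extended to arbitrarily many quark pairs by Badger, Biedermann and Uwer \cite{BBU}, reaches $n^8$: there are of order $n^5$ pentagon cuts, and each needs trees that cost $n^3$. For a closed quark loop this drops to $n^7$ \cite{NJet}. We know of no lower published exponent for the complete amplitude. Colour-dressed unitarity \cite{GKW} evaluates of order $5^n$ pentagon cuts, with a fitted runtime of about $7.3^n$ \cite{Winter}. Open-loop methods \cite{vH,OL}, including their recent GPU version \cite{Pepper}, work through loop topologies whose number is already exponential for a single ordering.

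In this article we lower the cost to essentially the number of box integrals. An \emph{operation} is an addition, multiplication, division, square root or zero test of complex numbers. Generic kinematics are defined in Section \ref{sec:review}.

\begin{theorem}\label{th:prim}
Consider a one-loop primitive amplitude of massless QCD with $n\ge5$ partons, any helicities and any number of quark pairs. For generic kinematics, all its box, triangle and bubble coefficients and its rational term can be computed with $O(n^4\log^2n)$ operations and $O(n^4)$ storage. Without fast polynomial arithmetic the algorithm takes $O(n^5)$ operations.
\end{theorem}

\begin{theorem}\label{th:col}
For fixed $N_c$, given external colours and helicities, and quark pairs of distinct flavours, the same data for the full one-loop amplitude can be computed with $4^n\,{\rm poly}(n)$ operations.
\end{theorem}

The main observation is the following. On a triple cut each tree is a rational function of one variable. Its residues are products of smaller trees on quadruple cuts, and the points where its values are needed are again quadruple cuts. One partial fraction expansion therefore serves many boxes at once, and the recursion closes on $O(n^4)$ points.

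Several ingredients are known. The residue argument is that of on-shell recursion \cite{BCFW}. That the poles of a triple cut are boxes is central to references \cite{Forde,BlackHat}, where it is used to isolate the triangle. Recursions for integral coefficients under shifts of external momenta were found for special helicities in \cite{BBDI}. The large-mass limit for the rational term is due to Badger \cite{Badger}, and writing the numerator as a product of matrices linear in the loop momentum follows \cite{vH,OL}. What is new here is the closed recursion among quadruple cuts, its boundary data from auxiliary propagators, and the resulting bounds.

Section \ref{sec:review} reviews the reduction of the integrand. We derive the recursion in Section \ref{sec:rec}, extract the coefficients in Section \ref{sec:coef} and include colour in Section \ref{sec:col}. Section \ref{sec:perf} contains the operation counts, a lower bound and an analytic check. We conclude in Section \ref{sec:concl}.

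\section{Review of Integrand Reduction \label{sec:review}}

Let $p_1,\dots,p_n$ be the four-dimensional external momenta and $q_i=p_1+\dots+p_i$, with labels taken modulo $n$. In $D=4-2\eps$ dimensions the loop momentum has a four-dimensional part $\ell$ and a remainder of square $-\mu^2$. We write
\begin{equation}
D_i=(\ell+q_i)^2-\mu^2,\qquad D_S=\prod_{i\in S}D_i .
\end{equation}
The \emph{arc} $(i,j)$ consists of the legs $i+1,\dots,j$. A label is \emph{interior} to the arc if it lies strictly between $i$ and $j$, and \emph{exterior} if it lies strictly between $j$ and $i$.

We use the colour-ordered Feynman rules in Feynman gauge \cite{BDK}. The parent diagram of \cite{BBU} assigns to each label a particle type, or declares the propagator absent. Let $V_{ij}$ be the numerator of propagator $i$ times the sum of all vertices that lead from propagator $i$ to propagator $j$, with the arc $(i,j)$ attached through one or two Berends--Giele currents \cite{BG}. We set $V_{ij}=0$ in three cases: if $i$ or $j$ is absent; if the arc has $n-1$ legs, which is a scaleless correction to an external leg; and if the vertex would close an external quark line into a loop.

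A quark numerator is linear in the loop momentum and is followed by a constant vertex. A gluon or ghost numerator is constant and is followed by a vertex that is at most linear. Hence
\begin{equation}\label{eq:V}
V_{ij}=V^{(0)}_{ij}+\ell\cdot V^{(1)}_{ij}+\mu\,V^{(2)}_{ij}.
\end{equation}

We work in the four-dimensional helicity scheme. The dependence on the spin dimension $D_s$ is linear and is fixed by two integer values \cite{GKM}. External quark lines are treated with the normalised partial traces of \cite{AS}. At most one quark line runs through any loop propagator, so the size of the matrices is bounded independently of $n$. Ghost loops are separate traces. The integrand of any primitive is thus a linear combination of a bounded number of expressions
\begin{equation}\label{eq:I}
\mathcal I=\sum_{r\ge2}\ \sum_{S=\{i_1<\dots<i_r\}}\frac{{\rm tr}\,[V_{i_1i_2}V_{i_2i_3}\cdots V_{i_ri_1}]}{D_S},
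\end{equation}
in which every trace is even in $\mu$. The algorithm uses no other property of QCD.

For a set $S$ and $a\in S$, let $G_S$ be the Gram determinant of the differences $q_b-q_a$, $b\in S\setminus a$. If $G_S\neq0$, split $k=\ell+q_a$ into a part $k_\parallel$ in their span and an orthogonal part $k_\perp$, which does not depend on $a$. The conditions $D_b=D_a$ fix $k_\parallel$, and we call its square $R_S^2$. It is related to the Cayley determinant by
\begin{equation}
Y_S\equiv\det\big[(q_a-q_b)^2\big]_{a,b\in S}=-(-2)^{|S|}\,G_SR_S^2 .
\end{equation}
The kinematics are called \emph{generic} if $(q_i-q_j)^2\ne0$ for non-adjacent labels and
\begin{equation}\label{eq:gen}
G_S\neq0\quad(3\le|S|\le5),\qquad Y_S\ne0\quad(4\le|S|\le6).
\end{equation}
None of these polynomials vanishes identically. Indeed, letting legs become soft reduces them to the familiar determinants of massless four-, five- and six-point kinematics, such as $G\propto stu$, $Y=s^2t^2$ and $Y=2s_{12}s_{23}s_{34}s_{45}s_{51}$. Almost every phase space point is therefore generic.

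The integrand has the decomposition \cite{OPP,GKM,Samurai}
\begin{equation}\label{eq:dec}
\mathcal I=\sum_{|S|=5}\frac{e_S\,\mu^2}{D_S}+\sum_{2\le|S|\le4}\frac{\Delta_S(k_\perp,\mu^2)}{D_S}+\text{scaleless terms}.
\end{equation}
The $e_S$ are constants. Each $\Delta_S$ is a polynomial of degree at most $|S|$ in $(k_\perp,\mu)$ that is harmonic in $k_\perp$. The scaleless terms have at most one propagator or two adjacent ones, and adjacent pairs are omitted from all sums over $S$ from now on.

Since we rely on this particular normal form, we recall its derivation. Take a numerator $N$ of degree at most $|S|$. For $|S|\le5$, the components of $k_\parallel$ differ from their on-shell values by combinations of the $D_b-D_a$, which are linear in $\ell$. Moreover
\[
k_\perp^2=\mu^2-R_S^2+D_a+(R_S^2-k_\parallel^2).
\]
Removing $k_\parallel$ and all traces in $k_\perp$ gives $N=\Delta+\sum_aD_aN_a$ with $\deg N_a\le|S|-1$. For $|S|=5$ we have $k_\perp=0$, so the same relation reduces $\Delta$ to a constant, or equally to a multiple of $\mu^2$ because $R_S^2\ne0$. For $|S|\ge6$, five of the labels reduce $N$ to a constant. That constant is a linear combination of six of the $D_a$, because their Cayley determinant is non-zero. Iterating gives (\ref{eq:dec}).

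Let $c_S^{[2j]}$ be the coefficient of $\mu^{2j}$ in $\Delta_S(0,\mu^2)$. Non-constant harmonics integrate to zero, and the pentagon terms and $\mu^2$ boxes are $O(\eps)$. With the measure $d^D\ell/(i\pi^{D/2})$ and scalar integrals $I_S=\int1/D_S$, one obtains
\begin{equation}\label{eq:amp}
\int\mathcal I=\sum_{2\le|S|\le4}c_S^{[0]}I_S-\frac16\sum_{|S|=4}c_S^{[4]}+\frac12\sum_{|S|=3}c_S^{[2]}-\frac16\sum_{S=\{i,j\}}(q_i-q_j)^2c_S^{[2]}+O(\eps).
\end{equation}
The sign of the triangle term reflects our normalisation of $I_S$. The task is to compute the coefficients in (\ref{eq:amp}).

\section{Recursion between Quadruple Cuts \label{sec:rec}}

We add four \emph{auxiliary} labels $\alpha$ with vectors $q_\alpha$. They carry no vertices and only serve to select sampling points. We choose them so that the conditions (\ref{eq:gen}) with $|S|\le5$ also hold for sets containing auxiliary labels. Almost any choice works. Each condition is a polynomial in the $q_\alpha$, and it is non-zero when the auxiliary vectors in $S$ are set equal to distinct physical $q_i$ with $i\notin S$.

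To treat finite and infinite $\mu$ together, we introduce a parameter $\tau$. We replace $V^{(0)}_{ij}$ by $\tau V^{(0)}_{ij}$ in (\ref{eq:V}) and define
\begin{align}
D_{b|a}&=2\ell\cdot(q_b-q_a)+\tau\,(q_b^2-q_a^2),\\
Z_S&=\{\ell:\ D_{b|a}=0\ \text{and}\ (\ell+\tau q_a)^2=\mu^2\ \text{for all}\ a,b\in S\}.
\end{align}
On $Z_S$ the function $D_{m|a}$ is the same for all $a\in S$, and we denote it by $D_m$. For $\tau=1$ it is the inverse propagator and $Z_S$ is the usual cut. With $k=\ell+\tau q_a$, the set $Z_S$ is given by a fixed $k_\parallel$ proportional to $\tau$ and by
\begin{equation}
k_\perp^2=\rho_S\equiv\mu^2-\tau^2R_S^2 .
\end{equation}
The recursion is run three times, for
\begin{equation}\label{eq:runs}
(\tau,\mu)=(1,0),\qquad(1,\mu_0),\qquad(0,1).
\end{equation}
Here $\mu_0^2$ differs from zero and from all $R_S^2$ with $|S|=4,5$. In every run $\rho_S\ne0$ for $|S|=4,5$, and therefore
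\begin{equation}\label{eq:P}
Z_S\ \text{consists of two distinct points if }|S|=4,\qquad Z_S=\emptyset\ \text{if }|S|=5 .
\end{equation}

The tree attached to an arc is the matrix
\begin{equation}\label{eq:T}
T_{ij}=\sum_{r\ge0}\ \sum_{m_1,\dots,m_r}\frac{V_{im_1}V_{m_1m_2}\cdots V_{m_rj}}{D_{m_1|i}\cdots D_{m_r|i}},
\end{equation}
where $m_1,\dots,m_r$ are interior labels in cyclic order. At a single point it can be evaluated \emph{directly}, in $O(n^2)$ operations, from
\begin{equation}\label{eq:direct}
T_{im}=V_{im}+\sum_{m'\ \text{interior to}\ (i,m)}\frac{T_{im'}V_{m'm}}{D_{m'|i}} .
\end{equation}
Doing so on every quadruple cut would cost $O(n^6)$. The following lemma avoids this.

Let $S=\{i,j,c\}$, with $c$ exterior or auxiliary. Write $k_\perp=xe_++ye_-$ with $e_\pm^2=0$ and $2e_+\cdot e_-=1$, so that $Z_S$ is the conic $xy=\rho_S$. If $\rho_S\ne0$ it has one component, with parameter $t=x$. If $\rho_S=0$, which happens for a massless corner at $\mu=0$, it has two components, the lines with parameters $t=x$ and $t=y$.

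\begin{lemma}\label{lem}
For each label $m\notin S$, the zeros of $D_m$ on a component of $Z_S$ are simple and have $t\neq0$, and there is at least one. On each component there are constant matrices $W_{-1},W_0,W_1$ such that
\begin{equation}\label{eq:rec}
T_{ij}(t)=\frac{W_{-1}}{t}+W_0+W_1t+\sum_{m\ {\rm interior}}\ \sum_{t_s:\,D_m(t_s)=0}\frac{T_{im}(t_s)\,T_{mj}(t_s)}{D_m'(t_s)\,(t-t_s)} .
\end{equation}
\end{lemma}

\begin{pf}
In the transverse plane $D_m=ux+vy+g$. The product $uv$ is the square of the transverse part of $q_m-q_i$, so $uv=G_{S\cup m}/G_S\ne0$. By (\ref{eq:P}) the line $D_m=0$ meets the conic in two distinct points. For $\rho_S\ne0$ they are the roots of $ut^2+gt+v\rho_S$, which are therefore simple and non-zero. For $\rho_S=0$ they are $(-g/u,0)$ and $(0,-g/v)$, and their distinctness means $g\neq0$. This proves the first statement.

Now take one term of (\ref{eq:T}). By (\ref{eq:P}) no two of its denominators vanish together, so its poles at finite non-zero $t$ are simple. As $t\to\infty$, each of its $r+1$ vertices is $O(t)$ and each of its $r$ denominators is exactly of order $t$, because $uv\ne0$. The term is thus $O(t)$. As $t\to0$ it is $O(1/t)$ by the same argument if $\rho_S\neq0$, and it is regular if $\rho_S=0$. After its simple poles are subtracted, only the powers $t^{-1},t^0,t^1$ remain.

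At a zero of $D_m$ we have $D_{m'|i}=D_{m'|m}$ for all $m'$. The terms containing $1/D_m$ therefore factorise there into a term of $T_{im}$ and a term of $T_{mj}$. Summing over all terms gives (\ref{eq:rec}).
\end{pf}

We now build a \emph{table}. For every arc $(i,j)$ with at most $n-2$ legs, and every pair $\{a,b\}$ of exterior or auxiliary labels, it contains $T_{ij}$ at the two points of $Z_{\{i,j,a,b\}}$. All entries are finite by (\ref{eq:P}).

The residues in (\ref{eq:rec}) are themselves table entries. They are evaluated on $Z_{\{i,m,j,c\}}$, where $j$ and $c$ are exterior or auxiliary for the arc $(i,m)$, and $i$ and $c$ are so for the arc $(m,j)$. Both arcs are shorter than $(i,j)$. We therefore process the arcs in order of increasing length, with three steps for each:
\begin{enumerate}
\item For each pair of auxiliary labels, evaluate $T_{ij}$ on $Z_{\{i,j,\alpha,\beta\}}$ directly. These are twelve points in total.
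\item For each auxiliary $\alpha$, apply (\ref{eq:rec}) on the conic $Z_{\{i,j,\alpha\}}$. Fix the $W$'s from the values found in step (i). Then evaluate (\ref{eq:rec}) on $Z_{\{i,j,\alpha,c\}}$ for all exterior $c$.
\item For each exterior $c$, apply (\ref{eq:rec}) on the conic $Z_{\{i,j,c\}}$. Fix the $W$'s from the values found in step (ii). Then evaluate (\ref{eq:rec}) on $Z_{\{i,j,c,d\}}$ for all other exterior $d$.
\end{enumerate}
In steps (ii) and (iii), at least three auxiliary labels each supply a point on every component. By the lemma and (\ref{eq:P}) these points are distinct, have $t\ne0$ and are not poles. They thus determine the quadratic polynomial $W_{-1}+W_0t+W_1t^2$. By induction on the length of the arc, the procedure fills the whole table.

\section{Extraction of the Coefficients \label{sec:coef}}

For a set $S=\{i_1<\dots<i_r\}$ of physical labels, define on $Z_S$
\begin{equation}
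F_S={\rm tr}\,[T_{i_1i_2}\cdots T_{i_ri_1}] .
\end{equation}
For $\tau=1$ this is $D_S\,\mathcal I$ restricted to the cut. At any point of $Z_S$ where no further propagator vanishes, (\ref{eq:dec}) gives
\begin{equation}\label{eq:cut}
F_S=\sum_{S'\supseteq S}\frac{\Delta_{S'}}{D_{S'\setminus S}},
\end{equation}
with $\Delta_{S'}=e_{S'}\mu^2$ for $|S'|=5$. We show that the table determines all coefficients in (\ref{eq:amp}) without knowledge of the $e_{S'}$.

\paragraph{Boxes.} Here $k_\perp=w\,n_S$ with $n_S^2=1$, and $\Delta_S$ is a combination of $1,w,\mu^2,\mu^2w,\mu^4$. The two points $\ell_\pm$ of $Z_S$ have $w=\pm\sqrt{\rho_S}$, and $F_S(\ell_\pm)$ is a trace of four table entries. We claim that
\begin{equation}\label{eq:box}
c_S^{[0]}=\tfrac12\big[F_S(\ell_+)+F_S(\ell_-)\big]_{(\tau,\mu)=(1,0)},\qquad
c_S^{[4]}=F_S(\ell_\pm)\big|_{(\tau,\mu)=(0,1)} .
\end{equation}
The first formula is (\ref{eq:cut}) at $\mu=0$.

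For the second, let $\mu\to\infty$ at $\tau=1$. Then $w=O(\mu)$, and each $D_m$ with $m\notin S$ grows linearly in $\mu$ because $G_{S\cup m}\neq0$. Hence (\ref{eq:cut}) gives $F_S=c_S^{[4]}\mu^4+O(\mu^3)$. On the other hand, $V_{ij}$ and $D_{m|i}$ are homogeneous of degree one in $(\ell,\tau,\mu)$, and so is $T_{ij}$. Thus $F_S/\mu^4$ equals the value of $F_S$ for the parameters $(1/\mu,1)$. This is continuous at $\tau=0$, since no denominator vanishes there by (\ref{eq:P}).

\paragraph{Pentagons.} Now fix $\tau=1$ and $\mu\in\{0,\mu_0\}$. At fixed $\mu$ a pentagon is exactly a sum of boxes. This is an integrand-level form of a classical reduction \cite{vNV}, and the proof is short. For $|P|=5$, shift $\ell$ so that the five $D_a$, $a\in P$, are equal at $\ell=0$. Then $D_a=\ell^2+2\ell\cdot q_a+\lambda$ with $\lambda=R_P^2-\mu^2\neq0$. Define affine functions $\xi_a(\ell)$ by $\sum_a\xi_a=1$ and $\sum_a\xi_aq_a=-\ell$. It follows that
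\[
\sum_a\xi_a(\ell)D_a=\lambda-\ell^2,\qquad \sum_a\xi_a(0)D_a=\lambda+\ell^2 .
\]
Adding the two relations gives
\begin{equation}
\frac1{D_P}=\frac1{2\lambda}\sum_{a\in P}\frac{\xi_a(0)+\xi_a(\ell)}{D_{P\setminus a}} .
\end{equation}
The function $\xi_a$ vanishes precisely on the hyperplane $w=0$ of the box $P\setminus a$, so it is a multiple of that $w$.

At fixed $\mu$ we may therefore drop the pentagons from (\ref{eq:dec}) and (\ref{eq:cut}), provided each box numerator is replaced by some affine function $\delta_S(w)$. The triangle and bubble numerators are unchanged. The function $\delta_S$ is fixed by the two conditions $\delta_S(\ell_\pm)=F_S(\ell_\pm)$.

\paragraph{Triangles.} On a triple cut we now have
\begin{equation}
\Delta_S=F_S-\sum_{m\notin S}\frac{\delta_{S\cup m}}{D_m}.
\end{equation}
At fixed $\mu$ the left-hand side is a combination of $1,x,x^2,x^3,y,y^2,y^3$. The table gives $F_S$ at the eight distinct points of the sets $Z_{S\cup\alpha}$, where no other propagator vanishes. If $\rho_S\ne0$, they determine a Laurent polynomial in $x$ with seven coefficients. If $\rho_S=0$, four of them lie on each line and determine a cubic there. In both cases $\Delta_S$ is obtained.

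\paragraph{Bubbles.} On a double cut,
\begin{equation}
\Delta_S=F_S-\sum_{m\notin S}\frac{\Delta_{S\cup m}}{D_m}-\sum_{\substack{m<m'\\ m,m'\notin S}}\frac{\delta_{S\cup\{m,m'\}}}{D_mD_{m'}} .
\end{equation}
At fixed $\mu$ the left-hand side has nine coefficients. A non-zero harmonic polynomial cannot vanish on the irreducible quadric $k_\perp^2=\rho_S$, since its leading part would be both harmonic and divisible by $k_\perp^2$. Nine generic points of $Z_S$ therefore determine $\Delta_S$. At these points we evaluate the two trees directly.

For triangles and bubbles $\Delta_S(0,\mu^2)=c_S^{[0]}+c_S^{[2]}\mu^2$, so the runs at $\mu=0$ and $\mu=\mu_0$ give both coefficients. All terms of (\ref{eq:amp}) are now known.

\section{Extension to Full Colour \label{sec:col}}

In the colour-dressed formulation \cite{GKW}, arcs are replaced by arbitrary subsets $A$ of the legs, with total momentum $P_A$. The matrix $V_A(k)$ is defined as before, from dressed currents, and is affine in the incoming loop momentum $k$ and in $\mu$. It now also acts on colour and flavour, so its size is $O(n)$. Since the quark pairs have distinct flavours, there are no relative signs from permuting external fermions. Closed quark and ghost loops are separate traces with constant weights.

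The integrand is a sum of terms of the form (\ref{eq:I}), one for each cyclically ordered partition of the legs into at least two blocks. We assume the kinematics to be generic for every ordering.

We apply (\ref{eq:dec}) to each partition separately. A cut is now a coarser cyclically ordered partition. The numerators $\Delta_S$ depend only on $k_\perp$ and $\mu^2$, and not on where $\ell$ is placed in the loop, so those belonging to the same cut can be added. Section \ref{sec:coef} then holds with $S'\supseteq S$ read as ``$S'$ refines $S$''. It remains to compute the trees.

The tree $T_A(k)$ is the sum (\ref{eq:T}) over ordered partitions of $A$, with denominators $D_X=2k\cdot P_X+\tau P_X^2$ for $X\subsetneq A$. For $X\subseteq A$, the analogue of (\ref{eq:direct}) is
\begin{equation}\label{eq:conv}
T_X=\sum_{X'\subsetneq X}U_{X'}\,V_{X\setminus X'}(k+\tau P_{X'}),\qquad U_\emptyset=1,\quad U_{X'}=\frac{T_{X'}}{D_{X'}} .
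\end{equation}
Because $V$ is affine, this is a sum of five subset convolutions $\sum_{X'\subseteq X}f(X')g(X\setminus X')$. All values of such a convolution on an $h$-element set can be computed with $O(h^22^h)$ ring operations \cite{BHKK}. Applying this once for each value of $|X|$ evaluates $T_A$ at one point in $2^{|A|}{\rm poly}(n)$ operations. We use this direct evaluation at a bounded number of generic points on each double cut and on each component of each triple cut. No auxiliary labels are needed.

The table contains $T_A$ at the two points of each quadruple cut $(A,B,C,C')$, and is filled in order of increasing $|A|$. Consider a triple cut $(A,B,E)$. Lemma \ref{lem} was proved term by term, and each term involves only a chain of nested subsets, which is an ordered problem. Equation (\ref{eq:rec}) therefore holds with $m$ replaced by the ordered splittings $A=A'\cup A''$. This remains true if poles of different splittings coincide.

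The residues contain $T_{A'}$ on the cut $(A',A'',B,E)$ and $T_{A''}$ on the cut $(A'',B,E,A')$. Both are earlier table entries. The $W$'s follow from direct evaluations. We then evaluate (\ref{eq:rec}) on the cuts $(A,B,C,C')$ for all splittings $E=C\cup C'$. None of these points is a pole, by (\ref{eq:P}) applied to the cuts $(A',A'',B,C,C')$.

\section{Performance and Cross Checks \label{sec:perf}}

The pole term in (\ref{eq:rec}) is a Cauchy sum. We use the following classical result \cite{BM,Ger}: a sum $\sum_sr_s/(t-t_s)$ with at most $N$ terms can be evaluated at $N$ points, none of them a pole, in $O(N\log^2N)$ operations. One adds the fractions along a binary tree with fast Fourier multiplication, and then applies fast multipoint evaluation to the numerator and the denominator. Plain summation takes $O(N^2)$ operations.

\paragraph{Proof of Theorem \ref{th:prim}.} Correctness was shown in Sections \ref{sec:rec} and \ref{sec:coef}. There are three runs (\ref{eq:runs}) for each of a bounded number of expressions (\ref{eq:I}), and all matrices have bounded size. Table \ref{tab} lists the cost of one run. Each conic carries $O(n)$ poles and $O(n)$ evaluation points. Each triangle has $O(n)$ subtraction terms and each bubble has $O(n^2)$, at a bounded number of points. Every row is $O(n^4)$ except steps (ii) and (iii), which total $O(n^4\log^2n)$, or $O(n^5)$ with plain summation. The table of trees has $O(n^4)$ entries. \hfill$\square$

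\begin{table}[h]
\caption{\label{tab}Operation count for a primitive amplitude with $n$ partons.}
\begin{center}
\begin{tabular}{lll}
\br
task & number & cost of each\\
\mr
currents and vertices $V_{ij}$ & $O(n^2)$ & $O(n^2)$\\
solutions of the cut conditions & $O(n^4)$ & $O(1)$\\
direct trees, step (i) & $O(n^2)$ & $O(n^2)$\\
conics, steps (ii) and (iii) & $O(n^3)$ & $O(n\log^2n)$\\
boxes & $O(n^4)$ & $O(1)$\\
triangles & $O(n^3)$ & $O(n)$\\
bubbles & $O(n^2)$ & $O(n^2)$\\
\br
\end{tabular}
\end{center}
\end{table}

Each scalar integral is a bounded combination of logarithms and dilogarithms. Assembling (\ref{eq:amp}) therefore adds only $O(n^4)$ function evaluations.

\paragraph{Proof of Theorem \ref{th:col}.} We suppress polynomial factors in $n$. The dressed currents and vertices cost at most $4^n$, the number of ways to choose three disjoint subsets. On the triple cut $(A,B,E)$, the direct evaluations of $T_A$ cost $2^{|A|}$ and the Cauchy sum costs $2^{|A|}+2^{|E|}$. The total follows from
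\begin{equation}
\sum_{(A,B,E)}2^{|A|}=\sum_{(A,B,E)}2^{|E|}\le4^n .
\end{equation}
The trees on double cuts cost $3^n$ in all. There are fewer than $4^n$ boxes, and each is subtracted from at most four triangles and six bubbles. Each of the fewer than $3^n$ triangles is subtracted from at most three bubbles. \hfill$\square$

\medskip
The base 4 matches the number of distinct box topologies, which is asymptotically $4^n/8$. A polynomial bound should not be expected here, since colour-dressed trees already encode the permanent \cite{Zhang}.

For primitives there are $\binom n4$ boxes. The next statement shows that their vanishing cannot be exploited in general.

\begin{proposition}
Consider the pure gluon primitive with $n$ even and alternating helicities. For generic momenta, every box with at least five legs at each corner has a non-zero coefficient. Any algorithm that lists the non-zero box coefficients therefore needs $\Omega(n^4)$ steps.
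\end{proposition}

\begin{pf}
It suffices to show that each such coefficient does not vanish identically. It equals $(\Phi_++\Phi_-)/2$, where $\Phi_\pm$ is the product of four gluon trees at $\ell_\pm$, summed over helicities \cite{BCF}.

Start with eight gluons and corners $(++),(--),(++),(--)$. A four-gluon tree needs two legs of each helicity, so exactly one assignment of loop helicities contributes. Each factor is a Parke--Taylor amplitude, which is non-zero because the corner is massive. Hence $\Phi_\pm\neq0$.

Now insert a gluon $s$ into a corner, between neighbours $a$ and $b$, one of which may be a cut leg. In the soft limit $\Phi_\pm$ is multiplied by $\langle ab\rangle/(\langle as\rangle\langle sb\rangle)$ or its parity conjugate \cite{Dixon}. This factor does not depend on the loop helicities. It is non-zero, since $(p_a+p_b)^2$ is an external invariant or a fifth propagator. Thus $\Phi_\pm\not\equiv0$ whenever each corner contains a pair of legs with the helicities above.

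In an alternating corner with at least five legs, such a pair remains after the first leg is removed. We may therefore insert the first leg of one corner last, so that $a$ is a cut momentum $k_\pm$. The difference $k_+-k_-$ is a non-zero multiple of $n_S$ and is not null. The spinors of $k_+$ and $k_-$ are thus not proportional. The soft limit of $\Phi_+$ then has a pole in the spinor of $s$ that $\Phi_-$ lacks, so the two terms cannot cancel.

Finally, all but $O(n^3)$ of the $\binom n4$ boxes have at least five legs at each corner.
\end{pf}

The bound concerns the list of coefficients. It does not exclude a cheaper route to the value of the amplitude through a different representation.

As an analytic check of the run at $\tau=0$, take a complex scalar loop with four external gluons. Equation (\ref{eq:box}) does not require $n\geq5$. The cut momentum is the unit normal $n_S$ to the scattering plane, and each vertex is $\sqrt2\,\varepsilon_i\cdot n_S$ up to a phase. Since $|\varepsilon_i\cdot n_S|=1/\sqrt2$, the two orientations of the loop give $|c^{[4]}|=2$. This agrees with the known coefficient $2[12][34]/(\langle12\rangle\langle34\rangle)$ of the $\mu^4$ box in the all-plus amplitude \cite{BernMorgan}. The algorithm also has two internal tests at no extra cost. Both points in the second formula of (\ref{eq:box}) must give the same value, and the eight triangle samples overdetermine the seven coefficients.

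\section{Conclusions \label{sec:concl}}

The trees on the quadruple cuts of a one-loop amplitude obey a closed recursion. With it, any primitive amplitude of massless QCD can be evaluated, including its rational term, in $O(n^4\log^2n)$ operations instead of order $n^8$. This is within a factor $\log^2n$ of the number of non-zero box coefficients. For colour-dressed amplitudes the cost becomes $4^n\,{\rm poly}(n)$, below the number of pentagon cuts in the earlier approach.

These are statements about exact arithmetic at generic kinematics. We have not studied rounding errors, nor the multiplicity at which the method overtakes existing programs. Fast polynomial arithmetic can be ill-conditioned in floating point, so the $O(n^5)$ version with plain sums is the natural first candidate for an implementation.

\end{document}
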